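\documentclass{amsart}
\usepackage{amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lb}{\operatorname{L}_{\mathfrak b}}
\newcommand{\Ib}{\operatorname{I}_{\mathfrak b}}

\title[On annihilators of highest weight modules]{On annihilators of highest
weight modules of $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$,
$\mathfrak{sp}(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Penkov and A.~Petukhov determined which simple highest weight modules of
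$\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$ have
nonzero annihilator. We give a short proof of their criterion which treats the
three Lie algebras together and uses no theory of primitive ideals. Necessity
follows from the fact that every nonzero ideal of the enveloping algebra contains
a power of a determinant with commuting entries. Sufficiency follows from a
dimension count in a tensor product of Weyl and Clifford algebras.
\end{abstract}

\maketitle

\section{Introduction and outline of results}

The aim of this note is to give an elementary proof of a theorem on the finitary
Lie algebras
$$\g(\infty)=\mathfrak{sl}(\infty),\ \mathfrak o(\infty),\ \mathfrak{sp}(\infty).$$
The theorem says that a simple highest weight $\g(\infty)$-module has nonzero
annihilator in $\U(\g(\infty))$ exactly when its highest weight is a step function
with finitely many steps, and the values on the infinite steps satisfy an
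integrality condition. It is due to I.~Penkov and A.~Petukhov,
see~\cite[Theorem~3.1]{PP2} for $\mathfrak{sl}(\infty)$
and~\cite[Theorem~5.3]{PP3} for the general case. The primitive ideals of
$\U(\g(\infty))$ have since been classified~\cite{PP4, Fa}, and the criterion is
the starting point of the algorithm of~\cite{PP5} which computes annihilators for
$\mathfrak{sl}(\infty)$.

The proofs in~\cite{PP2, PP3} pass through associated varieties. Those of the
ideals of $\U(\g(\infty))$ are described in~\cite{PP1}. For a simple highest weight
module of a finite-dimensional classical Lie algebra, the associated variety of the
annihilator is computed by a Robinson--Schensted algorithm. This computation rests
on work of A.~Joseph, D.~Barbasch, D.~Vogan and G.~Lusztig and on the Springer
correspondence, see~\cite[Section~6]{PP3}, and also~\cite{BJL} for a recent
treatment. For half-integral weights of $\mathfrak{sp}(\infty)$, the proof
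in~\cite{PP3} uses in addition an isomorphism between the lattices of ideals of
$\U(\mathfrak o(\infty))$ and $\U(\mathfrak{sp}(\infty))$.

None of these results is needed below. Apart from linear algebra and basic Lie
theory, we use the Nullstellensatz and, once, Harish-Chandra's theorem on central
characters of $\mathfrak{gl}(2n)$. The argument has three steps.

$\bullet$ By taking commutators with a single element, we move a nonzero element
of an ideal into the enveloping algebra of an abelian subalgebra. It follows that
the ideal contains a power of a determinant of commuting root vectors.

$\bullet$ We apply this power to a highest weight vector. The result is nonzero if
the weight has too many steps, or if it violates the integrality condition.

$\bullet$ Each of the remaining weights occurs as a highest weight in a finite
tensor product of modules over Weyl and Clifford algebras. The action on such a
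product is not faithful, because $\mathfrak{sl}(m)$, $\mathfrak o(m)$,
$\mathfrak{sp}(m)$ have dimension quadratic in $m$, while they act through an
algebra whose number of generators is linear in $m$.

Several ingredients have a history. Measuring a representation by ranks of matrices
attached to an abelian nilradical is R.~Howe's idea~\cite{Ho1}.
Proposition~\ref{Pdet} is an algebraic statement in that spirit, and it takes the
place of the rank theorem~\cite[Theorem~3.3]{PP1}. Reductions of two-sided ideals
to commutative algebra are used for other infinite-dimensional Lie algebras, for
instance in~\cite{PS}. The realizations in Weyl and Clifford algebras are
classical, see~\cite{Ho2}, and the modules we use are of the kind studied
in~\cite{BBL, GP}. The dimension count is a comparison of Gelfand--Kirillov
dimensions. Two devices are taken from~\cite[Subsections~6.2, 6.8]{PP3}: moving
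indices by conjugation, and reaching half-integral weights by tensoring with a
Shale--Weil module.

Section~\ref{Sann} contains the statements and Section~\ref{Sproofs} the proofs.
Appendix~A recalls the spinor and Shale--Weil modules. The other results
of~\cite{PP3}, such as the integrability of annihilators, are not considered here.

\section{Annihilators of highest weight $\g(\infty)$-modules}\label{Sann}

We work over an algebraically closed field $\F$ of characteristic zero. Ideals are
two-sided.

\subsection{Splitting Borel and Cartan subalgebras}
As in~\cite{PP3}, there are four cases: $A$ for $\mathfrak{sl}(\infty)$, $C$ for
$\mathfrak{sp}(\infty)$, and $B$, $D$ for $\mathfrak o(\infty)$ with its two kinds
of splitting Cartan subalgebras. Define a set of indices $\Omega$ and elements
$x_{ij}$ of the Lie algebra $\mathfrak{gl}(\Omega)$ of finitary matrices by
$$\begin{array}{c|c|l}
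A&\Omega=\Z_{>0}&x_{ij}=e_{ij}\\
B&\Omega=\Z&x_{ij}=e_{ij}-e_{-j,-i}\\
C&\Omega=\Z\setminus\{0\}&x_{ij}=e_{ij}-\sgn(ij)\,e_{-j,-i}\\
D&\Omega=\Z\setminus\{0\}&x_{ij}=e_{ij}-e_{-j,-i}
\end{array}$$
where the $e_{ij}$ are the matrix units. Then $\g:=\g(\infty)$ consists of the
traceless matrices in the $A$-case, and is the span of the $x_{ij}$ in the
$B/C/D$-cases.

Fix any linear order $\prec$ on $\Z_{>0}$. In the $B/C/D$-cases we extend it to
$\Omega$: the positive indices come first, then $0$ if it is present, and then the
negative indices, with $-j\prec-i$ whenever $i\prec j$. Let $\mathfrak h$ and
$\mathfrak b=\mathfrak b(\prec)$ be the subalgebras of diagonal and of upper
triangular matrices in $\g$. Thus $\mathfrak b$ is spanned by $\mathfrak h$ and the
$x_{ij}$ with $i\prec j$. Up to automorphisms of $\g$, these are all splitting Borel
subalgebras~\cite[Appendix~A]{PP3}.

\subsection{Weights}
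A function $f:\Z_{>0}\to\F$ gives the weight
$$\lambda_f\Big(\sum_{i\in\Omega}t_ie_{ii}\Big):=\sum_{i>0}t_if(i)$$
of $\mathfrak h$, which we also regard as a character of $\mathfrak b$. In the
$B/C/D$-cases we put $f(-i):=-f(i)$. Then
$\lambda_f(x_{ii}-x_{jj})=f(i)-f(j)$ for all nonzero $i,j\in\Omega$, in all four
cases. Let $\Lb(f)$ be the simple module generated by a vector $v$ on which
$\mathfrak b$ acts by $\lambda_f$, and let $\Ib(f)\subset\U(\g)$ be its annihilator.

\begin{definition}
$A$-case: $f$ is {\it almost integral} if all but finitely many of the numbers
$f(1),f(2),\dots$ lie in one coset of $\Z$ in $\F$.

$B/C/D$-cases: $f$ is {\it almost integral} if all but finitely many of these
numbers lie in $\Z$, and {\it almost half-integral} if all but finitely many lie in
$\frac12+\Z$.

In all cases, $f$ is {\it locally constant} with respect to $\prec$ if $\Z_{>0}$ is
a union of finitely many intervals $S_1\prec\dots\prec S_t$ on each of which $f$ is
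constant.
\end{definition}

Here $S\prec S'$ means that $i\prec j$ for all $i\in S$, $j\in S'$.

\subsection{Main results}\label{SSmain}

\begin{theorem}[{\cite[Theorem~5.3]{PP3}}]\label{Tmain}
For any linear order $\prec$ on $\Z_{>0}$ and any function $f:\Z_{>0}\to\F$, the
ideal $\Ib(f)$ is nonzero if and only if the following two conditions hold:

{\rm(1)} $f$ is almost integral ($A$-case), or is either almost integral or almost
half-integral ($B/C/D$-cases);

{\rm(2)} $f$ is locally constant with respect to $\prec$.
\end{theorem}

The necessity of (1) and (2) will be deduced from a property of arbitrary ideals.
An {\it $n$-pair} is a pair $(K,R)$ of disjoint $n$-element subsets of $\Omega$ such
that, in the $B/C/D$-cases, $K\cup R$ is disjoint from $-(K\cup R)$. For an
$n$-pair, the elements $x_{ij}$ with $i,j\in K\cup R$ satisfy the commutation
relations of the matrix units of $\mathfrak{gl}(2n)$. In particular the entries of
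$$\Det(K,R):=\det(x_{ba})_{b\in R,\,a\in K}\in\U(\g)$$
commute, and this element is well defined up to sign.

\begin{proposition}\label{Pdet}
For every nonzero ideal $I\subset\U(\g)$ there are $n,k\ge1$ such that
$\Det(K,R)^k\in I$ for all $n$-pairs $(K,R)$.
\end{proposition}

\section{Proofs of the results of Subsection~\ref{SSmain}}\label{Sproofs}

\subsection{$S$-notation}\label{SSnot}
Call a nonempty finite set $S\subset\Omega$ {\it symmetric} if $S=-S$ in the
$B/C/D$-cases and $0\in S$ in the $B$-case; in the $A$-case there is no condition.
For such a set let $\g(S):=\g\cap\mathfrak{gl}(S)$, and let $G(S)$ be the
corresponding group $SL$, $SO$ or $Sp$.

Any ideal $I\subset\U(\g)$ is stable under $\ad\g(S)$, hence under the connected
group $G(S)$. In the $A$-case $I$ is even stable under $GL(S)$, since the
determinant of a matrix can be corrected at an index which does not occur in a given
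element of $\U(\g)$.

Any two $n$-pairs $(K,R)$, $(K_1,R_1)$ are related by an element $w$ of the Weyl
group of $\g(S)$ for $S$ large enough (in the $D$-case, a spare index corrects the
number of sign changes). A monomial matrix in $G(S)$ representing $w$ sends $x_{ba}$
to $t_bt_a^{-1}x_{w(b),w(a)}$ for some nonzero scalars $t_i$. Hence it sends
$\Det(K,R)$ to a nonzero multiple of $\Det(K_1,R_1)$. It therefore suffices to prove
Proposition~\ref{Pdet} for one $n$-pair.

For $K,R\subset\Omega$ we write $\mathfrak a(K,R)$ for the span of the $x_{ba}$ with
$a\in K$, $b\in R$.

\subsection{Proof of Proposition~\ref{Pdet}}
Take a nonzero $u\in I$ and a symmetric set $S$ with $u\in\U(\g(S))$. Let $n:=|S|$,
let $d$ be the degree of $u$, and let $\sigma\in{\bf S}^d(\g(S))$ be its symbol.

{\it Step 1: $I$ meets the enveloping algebra of an abelian subalgebra.}
Choose injections $i\mapsto i'$ and $i\mapsto i''$ of $S$ into $\Omega\setminus S$
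with disjoint images $S'\subset\Z_{>0}$ and $S''$. In the $B/C/D$-cases take
$i'':=-(-i)'$, so that $S''=-S'$. For suitable signs, the matrix
$$z:=\sum_{i\in S}(e_{i'i}\pm e_{ii''})$$
belongs to $\g$: any signs will do in the $A$-case, and in the other cases we take
$z=\sum_{i\in S}x_{i'i}$. For $X\in\g(S)$ we have $z^2X=Xz^2=0$ as matrices, and
therefore
$$(\ad z)^2X=-2zXz,\qquad(\ad z)^3X=0.$$
Since $ze_{ij}z=\pm e_{i'j''}$ for $i,j\in S$, the linear map $\varphi:=(\ad z)^2$
embeds $\g(S)$ into the space of matrices in $\g$ supported on $S'\times S''$. This
space is the abelian subalgebra $\mathfrak a(S'',S')$.

By the Leibniz rule, $(\ad z)^{2d}$ kills each product of fewer than $d$ elements of
$\g(S)$, and sends $X_1\cdots X_d$ to
$2^{-d}(2d)!\,\varphi(X_1)\cdots\varphi(X_d)$. Hence $(\ad z)^{2d}u$ is a nonzero
multiple of the image $\varphi(\sigma)$ of $\sigma$ in
${\bf S}^d(\mathfrak a(S'',S'))$. Thus
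$$0\ne\varphi(\sigma)\in I\cap\U(\mathfrak a(S'',S')).$$

{\it Step 2: the Nullstellensatz.}
Enlarge $S'$, $S''$ to disjoint sets $T'\subset\Z_{>0}$, $T''\subset\Omega$ with $2n$
elements each, where $T''=-T'$ in the $B/C/D$-cases. Put
$\mathfrak a:=\mathfrak a(T'',T')$. Then $\U(\mathfrak a)$ is the algebra of
polynomial functions on a space $\mathcal M$ of $2n\times2n$ matrices, the $x_{ba}$
being the matrix entries. In the $A$-case $\mathcal M$ consists of all matrices. In
the other cases, if we label the column $-j$ by $j$, it consists of the symmetric
($C$) or the skew-symmetric ($B/D$) matrices.

Let $\mathcal Z\subset\mathcal M$ be the zero set of the ideal
$I\cap\U(\mathfrak a)$. By Subsection~\ref{SSnot}, this ideal is stable under
$GL(T')\times GL(T'')$ in the $A$-case, and under the Levi subgroup $GL(T')$ in the
other cases. So $\mathcal Z$ is stable under the maps $Y\mapsto gYh^t$ for invertible
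$g,h$, where $h=g$ in the $B/C/D$-cases. As $\mathcal Z$ is closed, the same holds for
singular $g,h$. By the normal forms of arbitrary, symmetric and skew-symmetric
matrices, if $\mathcal Z$ contains $Y$ then it contains all matrices in $\mathcal M$
of rank at most $\operatorname{rk}Y$.

The nonzero polynomial $\varphi(\sigma)$ involves only the entries in the $n\times n$
block $S'\times S''$. So some matrix in $\mathcal M$ supported on this block, and thus
of rank at most $n$, is not in $\mathcal Z$. Consequently all matrices in $\mathcal Z$
have rank less than $n$. In particular the minor $\Det(T''\setminus S'',S')$ vanishes
on $\mathcal Z$, and by the Nullstellensatz a power of it lies in $I$. Since
$(T''\setminus S'',S')$ is an $n$-pair, the proposition is proved.\qed

\subsection{Determinants applied to a highest weight vector}
Recall that $v$ is the highest weight vector of $\Lb(f)$.

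\begin{lemma}\label{Lsep}
Let $a_1\prec b_1\prec a_2\prec b_2\prec\dots\prec a_n\prec b_n$ be positive indices
such that
$$c_s:=f(a_s)-f(b_s)\notin\{0,1,\dots,k-1\}\quad\text{for all }s.$$
Then $\Det(K,R)^kv\ne0$ for $K=\{a_1,\dots,a_n\}$, $R=\{b_1,\dots,b_n\}$.
\end{lemma}

\begin{proof}
If $s<t$ then $b_s\prec a_t$, so $x_{b_sa_t}v=0$. Since the entries of the
determinant commute, only its diagonal term contributes:
$$\Det(K,R)^kv=\pm\prod_sx_{b_sa_s}^k\,v.$$
The pairs $x_{a_sb_s},x_{b_sa_s}$ generate $n$ commuting copies of
$\mathfrak{sl}(2)$. Hence
$$\prod_sx_{a_sb_s}^k\prod_sx_{b_sa_s}^k\,v
=\prod_s\big(k!\,c_s(c_s-1)\cdots(c_s-k+1)\big)\,v\ne0.\qedhere$$
\end{proof}

The next lemma comes down to a well-known case of simplicity of generalized Verma
modules, cf.~\cite[Chapter~9]{Hu}. We include the argument. It uses Harish-Chandra's
theorem~\cite[Section~1.10]{Hu} in the following form: if two highest weight
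$\mathfrak{gl}(N)$-modules with highest weights $\lambda,\mu\in\F^N$ have the same
central character, then $\mu+\rho$ is a permutation of $\lambda+\rho$, where
$\rho=(-1,-2,\dots,-N)$.

\begin{lemma}\label{Lnest}
Let $(K,R)$ be an $n$-pair with $K\prec R$. Assume that $f$ is constant on $K$ and on
$R$, and that $c:=f(K)-f(R)\notin\Z$. Then $\Det(K,R)^kv\ne0$ for all $k$.
\end{lemma}

\begin{proof}
The $x_{ij}$ with $i\ne j\in K\cup R$ generate a copy of $\mathfrak{sl}(2n)$, for which
$v$ is a highest weight vector of weight $\lambda=(c,\dots,c,0,\dots,0)$. Let $M$ be
the $\mathfrak{gl}(2n)$-module induced from the character $\lambda$ of the upper
parabolic subalgebra with blocks $K$, $R$. It is freely generated over
$\U(\mathfrak a(K,R))$ by its highest weight vector. It suffices to show that $M$ is
simple, for then $M$ is the simple quotient of $\U(\mathfrak{sl}(2n))v$, and the image
of $\Det(K,R)^kv$ in $M$ is nonzero.

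Let $\mu$ be the weight of a singular vector of $M$. Then $\mu+\rho$ is a permutation
of $\lambda+\rho$. As $\mu-\lambda\in\Z^{2n}$ and $c\notin\Z$, this permutation
preserves the first $n$ and the last $n$ positions. Moreover $M$ is a sum of
finite-dimensional $\mathfrak{sl}(K)\oplus\mathfrak{sl}(R)$-modules. So within each
half the coordinates of $\mu+\rho$ decrease by positive integers, as do those of
$\lambda+\rho$. Therefore $\mu=\lambda$, and $M$ is simple.
\end{proof}

\subsection{Weyl and Clifford algebras}\label{SSwc}
For $\kappa=\pm1$, let $\mathcal D_\kappa$ be the algebra with generators
$y_i,\partial_i$ ($i\in\Omega$) and relations
$$y_iy_j+\kappa y_jy_i=\partial_i\partial_j+\kappa\partial_j\partial_i=0,\qquad
\partial_iy_j+\kappa y_j\partial_i=\delta_{ij}.$$
Thus $\mathcal D_{-1}$ is a Weyl algebra, acting on the polynomial algebra
$\mathcal F_{-1}$ in the $y_i$, and $\mathcal D_1$ is a Clifford algebra, acting on the
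exterior algebra $\mathcal F_1$ in the $y_i$.

A homomorphism of Lie algebras $\psi:\g\to\mathcal D_\kappa$ is {\it quadratic} if, for
each symmetric set $S$, the elements of $\psi(\g(S))$ are polynomials of degree at most
$2$ in the $y_i,\partial_i$ with $i\in S$. A function $f$ is {\it elementary} if there
are a quadratic homomorphism $\psi:\g\to\mathcal D_\kappa$ and a
$\mathcal D_\kappa$-module with a nonzero vector on which $\mathfrak b$ acts, via
$\psi$, by $\lambda_f$.

\begin{lemma}\label{Lcount}
If $f$ is a finite sum of elementary functions, then $\Ib(f)\ne0$.
\end{lemma}

\begin{proof}
Let $f=f_1+\dots+f_r$ with all $f_s$ elementary. On the tensor product of the
corresponding $r$ modules, $\U(\g)$ acts through a homomorphism
$$\Psi:\U(\g)\to\mathcal D_{\kappa_1}\otimes\dots\otimes\mathcal D_{\kappa_r}.$$
The tensor product of the $r$ distinguished vectors generates a $\g$-module with
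quotient $\Lb(f)$. Hence $\ker\Psi\subset\Ib(f)$.

Choose a symmetric set $S$ so large that $N:=\dim\g(S)>2r|S|$. The elements of
$\U(\g(S))$ of degree at most $d$ form a space of dimension $\binom{d+N}{N}$. Their
images under $\Psi$ lie in the span of the ordered monomials of degree at most $2d$ in
$2r|S|$ generators, which has dimension at most $(2d+1)^{2r|S|}$. For large $d$ the
first number exceeds the second, so $\ker\Psi\ne0$.
\end{proof}

Let $\chi_P$ denote the characteristic function of a set $P$.

\begin{lemma}\label{Lelem}
The following functions are elementary:

{\rm(i)} $\chi_P$ and $-\chi_P$, for any initial segment $P$ of $(\Z_{>0},\prec)$;

{\rm(ii)} $c\chi_{\{m\}}-\chi_{\{i\,\mid\,i\prec m\}}$, for any $m\in\Z_{>0}$ and
$c\in\F$;

{\rm(iii)} the constant $\frac12$ in the $B/D$-cases, and the constant $-\frac12$ in the
$C$-case.
\end{lemma}

\begin{proof}
(i) Note that $P$ is also an initial segment of $\Omega$. Put
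$$(q_i,p_i):=(\kappa\partial_i,y_i)\ \text{ for }i\in P,\qquad
(q_i,p_i):=(y_i,\partial_i)\ \text{ for }i\in\Omega\setminus P.$$
The $q_i,p_i$ satisfy the same relations as the $y_i,\partial_i$. These relations give
$$[q_ip_j,q_kp_l]=\delta_{jk}q_ip_l-\delta_{il}q_kp_j,$$
so $e_{ij}\mapsto q_ip_j$ is a homomorphism $\mathfrak{gl}(\Omega)\to\mathcal D_\kappa$.
Its restriction to $\g$ is quadratic. The vector $1\in\mathcal F_\kappa$ is killed by
$q_i$ for $i\in P$ and by $p_j$ for $j\notin P$. If $i\prec j$, then $i\in P$ or
$j\notin P$, and $q_ip_j=-\kappa p_jq_i$; hence $e_{ij}\cdot1=0$. Finally
$e_{ii}\cdot1=\kappa\chi_P(i)$. Thus $\kappa\chi_P$ is elementary.

(ii) Use the same homomorphism with $\kappa=-1$ and $P=\{i\mid i\prec m\}$, and consider
the vector $y_m^c$ of the $\mathcal D_{-1}$-module $y_m^c\,\mathcal F_{-1}[y_m^{-1}]$.
It is killed by $q_i$ for $i\prec m$ and by $p_j$ for $m\prec j$. If $i\prec j$, then
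$i\prec m$ or $m\prec j$, so $e_{ij}$ kills it. The eigenvalue of $e_{ii}$ is $-1$ for
$i\prec m$, $c$ for $i=m$, and $0$ otherwise.

(iii) These are the highest weights of a spinor module and of a Shale--Weil module,
see Appendix~A.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}
There are two implications to prove:

a) if $\Ib(f)\ne0$, then (1) and (2) hold;

b) if (1) and (2) hold, then $\Ib(f)\ne0$.

\begin{proof}[Proof of a)]
By Proposition~\ref{Pdet} there are $n,k\ge1$ such that
\begin{equation}\label{Evan}
\Det(K,R)^kv=0\quad\text{for all $n$-pairs }(K,R).
\end{equation}
Call $i,j\in\Z_{>0}$ equivalent if $f$ is constant on the closed $\prec$-interval with
ends $i,j$. The equivalence classes are intervals on which $f$ is constant.

Suppose $j_0\prec\dots\prec j_k$ lie in distinct classes. Then the interval $[j_0,j_k]$
contains indices $a\prec b$ with $f(a)-f(b)\notin\{0,\dots,k-1\}$. Indeed, otherwise $f$
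decreases weakly, by integers, along this interval. Since $f$ is not constant on any
$[j_{s-1},j_s]$, we get $f(j_0)-f(j_k)\ge k$, a contradiction.

If there were at least $n(k+1)$ classes, we would obtain $n$ disjoint intervals of this
kind, and Lemma~\ref{Lsep} would contradict~(\ref{Evan}). So there are only finitely many
classes $S_1\prec\dots\prec S_t$, which is (2).

Let $S_r\prec S_s$ be infinite classes. Choose $n$-element sets $K\subset S_r$ and
$R\subset S_s$. Lemma~\ref{Lnest} and~(\ref{Evan}) give $f(S_r)-f(S_s)\in\Z$. As the
finite classes contain only finitely many indices, this proves (1) in the $A$-case. In
the $B/C/D$-cases, choose also two disjoint $n$-element subsets $K,K_1$ of an infinite
class $S_r$. The same argument for the $n$-pair $(K,-K_1)$ gives $2f(S_r)\in\Z$. Hence
the values of $f$ on the infinite classes lie all in $\Z$ or all in $\frac12+\Z$.
\end{proof}

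\begin{proof}[Proof of b)]
In the $A$-case, adding a constant to $f$ does not change $\lambda_f$, so we may assume
that $f$ is integer-valued outside a finite set. In the $B/C/D$-cases the same is true
after subtracting, if necessary, the constant of Lemma~\ref{Lelem}(iii).

Each function $c\chi_{\{m\}}$ is the sum of a function of type (ii) and a function of
type (i). After subtracting finitely many such functions we are left with a function
which is integer-valued everywhere and still locally constant, say on intervals
$S_1\prec\dots\prec S_t$. It is a $\Z$-linear combination of the characteristic functions
of the initial segments $S_1\cup\dots\cup S_s$, that is, a sum of functions of type (i).
So $f$ is a finite sum of elementary functions, and $\Ib(f)\ne0$ by Lemma~\ref{Lcount}.
\end{proof}

\section*{Appendix A: The spinor and Shale--Weil modules}
We recall the standard formulas behind Lemma~\ref{Lelem}(iii). Let $\kappa=1$ in the
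$B/D$-cases and $\kappa=-1$ in the $C$-case. In $\mathcal D_\kappa$ put $u_i:=\partial_i$
and $u_{-i}:=y_i$ for $i>0$. In the $B$-case put also $u_0:=(y_0+\partial_0)/\sqrt2$. Then
$u_iu_j+u_ju_i=\delta_{i,-j}$ in the $B/D$-cases, and
$u_iu_j-u_ju_i=\sgn(i)\delta_{i,-j}$ in the $C$-case. Define
$$\psi(x_{ij}):=\begin{cases}
\frac12(u_iu_{-j}-u_{-j}u_i)&\text{in the $B/D$-cases},\\[2pt]
-\frac12\sgn(j)(u_iu_{-j}+u_{-j}u_i)&\text{in the $C$-case}.
\end{cases}$$
The relations give $[\psi(X),u_l]=\sum_iX_{il}u_i$ for $X\in\g$. So the $u_l$ span a
natural $\g$-module $V$, and $\psi$ is the usual equivariant identification of $\g$ with
${\bf\Lambda}^2V$ or ${\bf S}^2V$. It follows that $[\psi(X),\psi(Y)]=\psi([X,Y])$, and
$\psi$ is a quadratic homomorphism.

If $i\prec j$, then $i>0$ or $j<0$. Hence one of $u_i,u_{-j}$ kills
$1\in\mathcal F_\kappa$. These two elements commute up to sign, so $\psi(x_{ij})\cdot1=0$.
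For $i>0$ we have $\psi(x_{ii})\cdot1=\frac\kappa2$. Thus the constant function
$\frac\kappa2$ is elementary.

\end{document}
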